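\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\CRT}{\mathcal{T}_\me}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\convdis}{\xrightarrow{\,(d)\,}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Random Graphs from Subcritical Classes]{A Short Proof of the Scaling Limit of Random Graphs from Subcritical Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panagiotou, Stufler and Weller proved that the uniform connected graph with $n$ vertices from a subcritical class, rescaled by $\sqrt n$, converges to a multiple of the Brownian Continuum Random Tree. We give a short proof of their theorem, including the value of the scaling factor. Graph distances are compared directly with a one-dimensional random walk, and the error is controlled by a single geometric series. The argument needs neither a size-biased tree nor Aldous's scaling limit for Galton--Watson trees. It also covers first passage percolation.
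\end{abstract}

\maketitle

\section{Introduction}

A connected graph $G$ is a metric space under the shortest-path distance $d_G$, and for a large random graph one may ask what this space looks like from far away. For critical Galton--Watson trees with finite variance, conditioned on their size, Aldous~\cite{Al} showed that the answer is the \emph{Brownian Continuum Random Tree} (CRT), denoted by $\CRT$.

Graphs from \emph{subcritical classes}, such as cacti, outerplanar graphs and series-parallel graphs~\cite{DFKKR}, consist of small blocks joined in a tree-like way. Let $\mC_n$ be uniform among the connected graphs on $[n]=\{1,\dots,n\}$ in such a class. Panagiotou, Stufler and Weller~\cite{PSW} proved that
\[
\frac{\sigma}{2\kappa\sqrt n}\,\mC_n \convdis \CRT
\]
in the Gromov--Hausdorff sense, with explicit constants $\sigma$ and $\kappa$. Their proof couples $\mC_n$ with a conditioned Galton--Watson tree and shows that the graph metric is close to $\kappa$ times the tree metric. Long paths are treated with a size-biased enriched tree, a moderate deviation inequality and a union bound over pairs of vertices. Short paths are treated with a bound on the largest block. Tail bounds for the height of the tree and Aldous's theorem then give the limit. This comparison with the tree metric has since been carried over to general enriched trees~\cite{St20}, to block-weighted maps, including regimes with heavy tails~\cite{FlSa,St26}, and to series-parallel graphs with a given number of edges~\cite{KSSW}.

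In this paper we prove the same statement, Theorem~\ref{te:main} below, without using the tree metric. We keep the coupling of~\cite{PSW}, but look only at the depth-first walk $W$ of the tree, which is a conditioned random walk. Let $H(v)$ be the graph distance from the root to $v$, and put $a=2\kappa/\sigma^2$. Both $H$ and $W$ add up along ancestral lines, and $H-aW$ has no drift. Hence $F=\pm(H-aW)-\eps W$ has negative drift, and for small $\theta>0$ the expectation of $\sum_v e^{\theta F(v)}$ over the whole unconditioned tree is a convergent geometric series. Markov's inequality now gives $H\approx aW$ at all vertices at once, whatever their depth. A deterministic identity extends this to all pairs of vertices, and the CRT appears because $W$ converges to the Brownian excursion. The only limit theorems we quote are classical ones on one-dimensional walks and bridges.

The ingredients have predecessors. Marckert and Mokkadem~\cite{MM} derived Aldous's theorem, under an exponential moment assumption, by comparing the height in a tree with its depth-first walk. Distances in looptrees were related to that walk by Curien and Kortchemski~\cite{CK} and by Kortchemski and Richier~\cite{KR}. Addario-Berry, Donderwinkel, Goldschmidt and Mitchell~\cite{ADGM} treat the difference between the height and the walk as a centred branching random walk, and Schertzer and Simatos~\cite{SS} study heights with general edge lengths through ladder variables of the walk. The exponential sum is the standard first moment bound for branching random walks, see Kingman~\cite{Ki} and Biggins~\cite{Big}. Our contribution is to apply this bound to $\pm(H-aW)-\eps W$, which takes the place of all the steps of~\cite{PSW} listed above that concern long paths, short paths and the tree metric.

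\subsection*{Outline}
Section~\ref{sec:crt} recalls the CRT and the depth-first walk, and Section~\ref{sec:classes} recalls subcritical classes and the coupling. This material is known; we include short proofs so that nothing has to be quoted from~\cite{PSW}. Section~\ref{sec:convergence} contains the new argument. Section~\ref{sec:extensions} records two extensions.

\section{Depth-First Walks and the CRT}
\label{sec:crt}

\subsection{The CRT}
For a continuous function $g:[0,1]\to[0,\infty)$ with $g(0)=g(1)=0$ put
\[
d_g(s,t)=d_g(t,s)=g(s)+g(t)-2\min_{[s,t]}g, \qquad s\le t.
\]
Identifying points at $d_g$-distance zero gives a compact metric space $\mathcal T_g$, rooted at the class of $0$. The CRT is $\CRT$, where $\me$ is the Brownian excursion of duration one.

A \emph{correspondence} between two rooted compact metric spaces is a relation that matches the roots and gives every point of either space a partner. Its \emph{distortion} is the supremum of $|d_1(x_1,y_1)-d_2(x_2,y_2)|$ over matched pairs $(x_1,x_2)$ and $(y_1,y_2)$. The pointed Gromov--Hausdorff distance $\dGH$ is half the infimum of all distortions~\cite[Prop.~3.6]{LGM}. In particular $\dGH(\mathcal T_g,\mathcal T_h)\le 2\|g-h\|_\infty$, so the map $g\mapsto\mathcal T_g$ is continuous.

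\subsection{The Depth-First Walk}
Let $\xi\ge0$ be an integer-valued random variable with mean $1$, variance $\sigma^2>0$ and finite fourth moment. Consider a Galton--Watson tree with root $o$, in which each vertex $v$ has children $v1,\dots,v\xi_v$, the $\xi_v$ being independent copies of $\xi$. Every vertex counts as its own descendant. The number $N$ of vertices is almost surely finite. We write $\Delta=\max_v\xi_v$ and $\Prob_n=\Prob(\,\cdot\mid N=n)$, and $n\ge2$ always runs through the integers with $\Prob(N=n)>0$.

List the vertices in lexicographic order as $v_0,\dots,v_{N-1}$. The \emph{depth-first walk}, or \L ukasiewicz path, is given by $W_0=0$ and $W_{i+1}=W_i+\xi_{v_i}-1$. It is a random walk with step distribution $\xi-1$, stopped at its first visit to $-1$, which occurs at time $N$; see~\cite[Sec.~1]{LG}. Write $W(v_i)=W_i$. The steps that belong to the descendants of any one vertex sum to $-1$, and therefore
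\begin{equation}
\label{eq:W}
W(o)=0,\qquad W(vj)=W(v)+\xi_v-j \quad (1\le j\le\xi_v).
\end{equation}
On the event $N=n$, let $g_n$ interpolate linearly between the values
\[
g_n\Big(\frac{i}{n-1}\Big)=\frac{W_i}{\sigma\sqrt n},\qquad 0\le i\le n-1.
\]
This function is nonnegative and vanishes at $0$ and $1$. The next lemma is classical, compare~\cite{Ka,MM}. We recall its derivation to make clear that $\xi$ need not be aperiodic.

\begin{lemma}
\label{le:walk}
We have $\Prob(N=n)=\Theta(n^{-3/2})$. Under $\Prob_n$, the function $g_n$ converges in distribution to $\me$ for the uniform norm, and $\Delta/\sqrt n\to0$ in probability.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be independent copies of $\xi-1$, and let $A_n$ be the event that their sum is $-1$. The local limit theorem for lattice variables gives $\Prob(A_n)=\Theta(n^{-1/2})$. By the cycle lemma~\cite[Sec.~6.1]{Pi}, on $A_n$ exactly one cyclic shift of the steps yields a walk that first hits $-1$ at time $n$, namely the shift at the first minimum of the partial sums. Hence $\Prob(N=n)=\Prob(A_n)/n$, and the shifted walk given $A_n$ has the law of $W$ under $\Prob_n$.

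As $\E[\xi^4]<\infty$, the events $|\sum_iX_i^2-\sigma^2n|>\eps n$ and $\max_i|X_i|>\eps\sqrt n$ have probability $O(1/n)$ for fixed $\eps>0$, and so probability $o(1)$ given $A_n$. This proves the claim on $\Delta$. It also shows that, given $A_n$, the exchangeable variables $Y_i=X_i/(\sigma\sqrt n)$ satisfy $\sum_iY_i\to0$, $\sum_iY_i^2\to1$ and $\max_i|Y_i|\to0$ in probability. Under these three conditions the partial sum process of exchangeable variables converges to the Brownian bridge~\cite[Thm.~24.2]{Bil}. The cyclic shift at the first minimum is continuous at paths with a unique minimum, and it turns the bridge into $\me$ by Vervaat's theorem~\cite{Ve}. Scaling time by $n-1$ rather than $n$ does not affect the limit.
\end{proof}

\section{Subcritical Graph Classes}
\label{sec:classes}

\subsection{Blocks and Bouquets}
Let $\cB$ be a nonempty class of graphs, closed under isomorphism, each of which is $2$-connected or a single edge. The associated \emph{block-stable} class $\cC$ consists of the one-vertex graph and all connected graphs whose blocks lie in $\cB$. Let $\cC_n$ be the set of its members on $[n]$, let $\cB'_k$ be the set of members of $\cB$ on $\{*\}\cup[k]$, and put
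\[
C^\bullet(z)=\sum_{n\ge1}n|\cC_n|\frac{z^n}{n!},\qquad B'(z)=\sum_{k\ge1}|\cB'_k|\frac{z^k}{k!}.
\]
Denote the radii of convergence of these series by $\rho$ and $R$, and set $y=C^\bullet(\rho)$. The class is \emph{subcritical} if $R>0$ and $y<R$. We assume this from now on.

A \emph{bouquet} of size $|Q|=k\ge0$ is a graph $Q$ on $\{*\}\cup[k]$ formed by a possibly empty set of graphs from $\cB$ that share the vertex $*$ and are otherwise disjoint. Bouquets have the exponential generating series $\exp(B'(z))$.

In a rooted graph from $\cC$, every block has a unique vertex closest to the root. The blocks for which this vertex is $v$ form, up to relabelling, a bouquet with $v$ in the role of $*$. We call its other vertices the \emph{children} of $v$. Since the blocks of a connected graph are arranged in a tree~\cite[Sec.~3.1]{Di}, this defines a rooted tree on the vertex set. Conversely, gluing bouquets along a finite rooted tree gives a graph from $\cC$ with exactly these bouquets. This is the familiar decomposition behind the equation
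\begin{equation}
\label{eq:block}
C^\bullet(z)=z\exp\big(B'(C^\bullet(z))\big).
\end{equation}

\begin{lemma}
\label{le:critical}
We have $0<y<\infty$ and $yB''(y)=1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:block}, $C^\bullet$ is the inverse series of $\psi(u)=ue^{-B'(u)}$, which is analytic for $|u|<R$ and has $\psi'(0)=1$. Hence $\rho>0$. As $C^\bullet(x)\ge x$ for $x \ge 0$, we get $0<\rho\le y<\infty$. For $0<x<\rho$ we have $\psi(C^\bullet(x))=x$, and so $\psi(y)=\rho$. If $\psi'(y)\ne0$, the local inverse of $\psi$ at $y$ would continue $C^\bullet$ analytically across $\rho$. But a series with nonnegative coefficients is singular at its radius of convergence, by Pringsheim's theorem~\cite[Thm.~IV.6]{FS}. Thus $0=\psi'(y)=e^{-B'(y)}(1-yB''(y))$.
\end{proof}

By the lemma, giving weight $y^k/k!$ to each pair $(B,j)$ with $B\in\cB'_k$ and $j\in[k]$ defines a probability distribution. This is the Boltzmann distribution of a pointed block $(\mB,J)$. With $|\mB|$ counting the vertices other than $*$, the constants of~\cite{PSW} are
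\begin{equation}
\label{eq:constants}
\sigma^2=\E[|\mB|]=1+y^2B'''(y),\qquad \kappa=\E[d_\mB(*,J)].
\end{equation}
Note that $1\le\kappa\le\sigma^2<\infty$.

\subsection{The Coupling}
Let $\mQ$ be the random bouquet with
\[
\Prob(\mQ=Q)=e^{-B'(y)}\frac{y^{|Q|}}{|Q|!},
\]
and let $\xi=|\mQ|$. Then $\E[z^\xi]=\exp(B'(yz)-B'(y))$. Since $y<R$, the variable $\xi$ has a finite exponential moment. Differentiating at $z=1$ gives $\E[\xi]=1$ and $\E[\xi(\xi-1)]=\sigma^2$, so $\xi$ has variance $\sigma^2$ and Section~\ref{sec:crt} applies. Moreover,
\begin{equation}
\label{eq:means}
\E\Big[\sum_{j=1}^{\xi}(\xi-j)\Big]=\frac{\sigma^2}{2},\qquad
\E\Big[\sum_{j=1}^{\xi}d_\mQ(*,j)\Big]=\kappa.
\end{equation}
The first sum is $\binom{\xi}{2}$. For the second, split a bouquet with a marked vertex $j\ne*$ into the block containing $j$, which determines $d_Q(*,j)$, and the bouquet of the remaining blocks. The product rule for exponential generating series shows that the expectation is $e^{-B'(y)}\cdot\kappa\cdot e^{B'(y)}$.

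Now grow a random graph $\mG$ from a root $o$. Each vertex $v$ receives an independent copy $\mQ_v$ of $\mQ$. The vertex $*$ of this copy is identified with $v$, and its vertices $j=1,\dots,|\mQ_v|$ become new vertices $vj$. The vertices of $\mG$ thus form a Galton--Watson tree with $\xi_v=|\mQ_v|$, for which we keep the notation $N$, $\Delta$, $W$, $g_n$ and $\Prob_n$. Let $\mC_n$ be uniform in $\cC_n$, and let $\mC_n^\bullet$ be $\mC_n$ with a uniform root.

\begin{lemma}
\label{le:coupling}
We have $\Prob(N=n)>0$ if and only if $\cC_n\neq\emptyset$. Under $\Prob_n$, the rooted graph $(\mG,o)$ with uniformly random labels from $[n]$ is distributed like $\mC_n^\bullet$.
\end{lemma}

\begin{proof}
Fix a rooted graph from $\cC_n$, and let $k_v$ be the number of children of its vertex $v$. It arises from exactly $\prod_vk_v!$ outcomes of the construction and the labelling, one for each way of numbering the children of every vertex. Each outcome has probability $\frac1{n!}\prod_ve^{-B'(y)}y^{k_v}/k_v!$. As $\sum_vk_v=n-1$, the total is $e^{-nB'(y)}y^{n-1}/n!$, which is positive and depends only on $n$.
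\end{proof}

\section{Convergence Towards the CRT}
\label{sec:convergence}

We can now state the theorem of~\cite[Thm.~5.1]{PSW}.

\begin{theorem}
\label{te:main}
Let $\cC$ be a subcritical class of connected graphs, with $\sigma$ and $\kappa$ as in~\eqref{eq:constants}. As $n\to\infty$ through the integers with $\cC_n\ne\emptyset$,
\[
\frac{\sigma}{2\kappa\sqrt n}\,\mC_n^\bullet\convdis\CRT
\qquad\text{and}\qquad
\frac{\sigma}{2\kappa\sqrt n}\,\mC_n\convdis\CRT
\]
in the pointed and the unpointed Gromov--Hausdorff metric, respectively.
\end{theorem}

Write $d=d_\mG$ and $H(v)=d(o,v)$. Every path from a descendant of $v$ to a non-descendant passes through $v$, and a path between two vertices of a bouquet stays in that bouquet. In particular,
\begin{equation}
\label{eq:H}
H(o)=0,\qquad H(vj)=H(v)+d_{\mQ_v}(*,j).
\end{equation}
In view of~\eqref{eq:W} and~\eqref{eq:means} we expect $H\approx aW$ with $a=2\kappa/\sigma^2$, and we set
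\[
D=\max_v|H(v)-aW(v)|.
\]
The first lemma shows that $D$ is small, and the second that it controls all distances.

\begin{lemma}
\label{le:root}
Under $\Prob_n$ we have $D/\sqrt n\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and a sign, and let $F=\pm(H-aW)-\eps W$. By~\eqref{eq:W} and~\eqref{eq:H} we have $F(o)=0$ and $F(vj)=F(v)+f(\mQ_v,j)$, where
\[
f(Q,j)=\pm\big(d_Q(*,j)-a(|Q|-j)\big)-\eps(|Q|-j).
\]
Since $|f(Q,j)|\le(1+a+\eps)|Q|$ and $\xi$ has a finite exponential moment, the function
\[
m(\theta)=\E\Big[\sum_{j=1}^{\xi}e^{\theta f(\mQ,j)}\Big]
\]
is finite and differentiable near $0$. We have $m(0)=\E[\xi]=1$, and $m'(0)=-\eps\sigma^2/2<0$ by~\eqref{eq:means}. Fix $\theta>0$ with $m(\theta)<1$.

In the unconditioned graph the bouquets of each generation are independent of the earlier ones. So the expected sum of $e^{\theta F(v)}$ over generation $\ell$ is $m(\theta)^\ell$, and
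\[
\E\Big[\sum_ve^{\theta F(v)}\Big]=\sum_{\ell\ge0}m(\theta)^\ell=\frac1{1-m(\theta)}.
\]
By Markov's inequality and Lemma~\ref{le:walk},
\[
\Prob_n\Big(\max_vF(v)>\frac2\theta\log n\Big)\le\frac{n^{-2}}{(1-m(\theta))\,\Prob(N=n)}=O(n^{-1/2}).
\]
Taking both signs, we obtain $D\le\eps\max_vW(v)+O(\log n)$ with $\Prob_n$-probability tending to one. The variables $\max_vW(v)/\sqrt n=\sigma\max g_n$ are tight by Lemma~\ref{le:walk}, and $\eps$ is arbitrary.
\end{proof}

\begin{lemma}
\label{le:pairs}
For all $0\le i\le k<N$,
\[
\Big|d(v_i,v_k)-a\Big(W_i+W_k-2\min_{i\le\ell\le k}W_\ell\Big)\Big|\le4D+2\Delta.
\]
\end{lemma}

\begin{proof}
Write $u=v_i$ and $v=v_k$. If $v$ descends from $u$, put $u'=v'=u$. Otherwise let $u'$ and $v'$ be the children of the last common ancestor of $u$ and $v$ from which $u$ and $v$, respectively, descend.

The list $v_i,\dots,v_k$ contains $v'$, and each of its members descends from $v'$ or from an earlier sibling of $v'$. By~\eqref{eq:W}, the value of $W$ does not decrease when we pass to a child or to an earlier sibling. Hence
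\[
\min_{i\le\ell\le k}W_\ell=W(v').
\]
Every path from $u$ to $v$ passes through $u'$ and then $v'$. Also $d(u,u')=H(u)-H(u')$ and $d(v',v)=H(v)-H(v')$. Therefore
\[
d(u,v)-\big(H(u)+H(v)-2H(v')\big)=d(u',v')+H(v')-H(u').
\]
By the triangle inequality the right side lies between $0$ and $2d(u',v')$. We have $d(u',v')\le\Delta$, since $u'$ and $v'$ are equal or lie in a common bouquet. Replacing $H$ by $aW$ on the left side changes it by at most $4D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
We work under $\Prob_n$. Match the vertex $v_i$ with the point of $\mathcal T_{g_n}$ given by each $t\in[i/n,(i+1)/n]$. Such a $t$ is within $1/n$ of $i/(n-1)$, and the steps of $W$ are at most $\Delta$ in absolute value. So $d_{g_n}(t,i/(n-1))\le\Delta/(\sigma\sqrt n)$. By Lemma~\ref{le:pairs}, the distortion of this correspondence between $\mG/(a\sigma\sqrt n)$ and $\mathcal T_{g_n}$ is at most
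\[
\frac{4D+2\Delta}{a\sigma\sqrt n}+\frac{2\Delta}{\sigma\sqrt n},
\]
which tends to zero in probability by Lemmas~\ref{le:walk} and~\ref{le:root}. Since $g_n\convdis\me$, we have $\mathcal T_{g_n}\convdis\CRT$, and hence $\mG/(a\sigma\sqrt n)\convdis\CRT$. As $a\sigma=2\kappa/\sigma$, Lemma~\ref{le:coupling} gives the claim for $\mC_n^\bullet$. Forgetting the root gives the claim for $\mC_n$.
\end{proof}

\section{Extensions}
\label{sec:extensions}

The following two statements are known, from~\cite[Sec.~7.1]{PSW} and~\cite[App.~C]{BBFGP} respectively. The argument above yields them as well.

\subsection{First Passage Percolation}
Give the edges independent lengths distributed like a variable $\omega>0$ with a finite exponential moment, and measure all distances with these lengths, including the one that defines $\kappa$. Then Theorem~\ref{te:main} remains true.

To see this, regard the lengths as part of the bouquets. Unit lengths were used only for upper bounds on distances within a bouquet. Given the graph $\mQ$, the distance $d_\mQ(*,j)$ is at most the length of a fixed path with at most $\xi$ edges. So $0<\kappa\le\sigma^2\E[\omega]$, and in Lemma~\ref{le:root}
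\[
m(\theta)\le\E\Big[\xi\big(e^{(a+\eps)|\theta|}\,\E[e^{|\theta|\omega}]\big)^{\xi}\Big]<\infty
\]
for small $|\theta|$. In Lemma~\ref{le:pairs}, if $u'\neq v'$ have the parent $w$, then
\[
d(u',v')\le H(u')+H(v')-2H(w)\le4D+2a\Delta.
\]
That lemma therefore holds with the bound $12D+4a\Delta$, and the rest of the proof is unchanged.

\subsection{The Uniform Measure}
Equip $\mG$ with the uniform measure on its vertices, and $\mathcal T_g$ with the image of Lebesgue measure. Our correspondence between $\mG$ and $\mathcal T_{g_n}$ supports a coupling of these measures. So does the correspondence between $\mathcal T_g$ and $\mathcal T_h$ that matches equal times. For a correspondence that supports a coupling, half the distortion bounds the Gromov--Hausdorff--Prokhorov distance~\cite[Prop.~6]{Mi}. The convergence therefore holds in that metric too.

\end{document}
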